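\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Necessary and sufficient energy conditions for the $2m\leq r$
property of static spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine which energy conditions force a spherically symmetric static
spacetime with a regular centre to satisfy $2m\leq r$. A single inequality
$a\rho+bp_r+cp_t\geq0$ does so if and only if either $c>0$, $b\geq a$ and
$(4a-c)(a+b-c)\leq0$, or $c=0$, $a\leq0$ and $b>a$. A convex matter model
which has $\rho\geq0$ and includes dust does so if and only if none of its
states makes $p_r$, $\rho+p_r+2p_t$ and $\rho+p_r+4p_t$ simultaneously
negative. In every other case we exhibit a spacetime with trapped spheres.
This contains the theorem of Mars, Mart\'{\i}n-Prats and Senovilla and
extends it to an equivalence. We also obtain the exact supremum of $2m/r$
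when $\rho,p_r\geq0$ and $p_t\leq\alpha\rho+\beta p_r$, for all $\alpha>0$
and all $\beta$.
\end{abstract}

\vspace{1cm}

Mars, Mart\'{\i}n-Prats and Senovilla \cite{MMS} showed that a spherically
symmetric static spacetime with a regular centre has no black hole region,
so that its mass function $m$ and area radius $r$ obey $2m\leq r$, whenever
the energy density and the radial and tangential pressures satisfy
\begin{equation}
\rho+p_r+2p_t\geq0. \label{sec}
\end{equation}
(Our units make $8\pi G$ and the speed of light equal to one.) Their
argument is that (\ref{sec}) prevents the norm of the static Killing vector
from decreasing outwards. Baumgarte and Rendall \cite{BR} had earlier
obtained $2m<r$ from non-negative density and radial pressure. The role of
(\ref{sec}) was later expressed through the Tolman mass of regular black
holes \cite{Z}, and used without spherical symmetry in \cite{YCL}. For
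asymptotically flat static bodies, $2m<r$ also follows from
$\rho+p_r\geq0$ \cite{GO}.

A second line of work, begun by Buchdahl \cite{Bu} and Bondi \cite{Bo},
assumes more about the matter and keeps $2m/r$ away from one. For
$\rho,p_r\geq0$, Andr\'easson \cite{A} found the sharp bound
$2m/r\leq1-(1+2\Omega)^{-2}$ under $p_r+2p_t\leq\Omega\rho$. Karageorgis
and Stalker \cite{KS} made Bondi's phase-plane method rigorous and derived
sharp bounds for five matter models, among them
$2m/r\leq(2+2\sqrt2)/5$ for $p_t\leq\rho$. All these theorems start from a
particular condition. To our knowledge, the set of conditions which imply
$2m\leq r$ has not been determined.

Our purpose here is to determine it in two settings. The first is that of
\cite{MMS}: one linear inequality, with no assumption on the sign of $\rho$.
The admissible inequalities turn out to form a two-parameter family, of
which (\ref{sec}) is a corner. The second allows any finite or infinite
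system of homogeneous linear inequalities which implies $\rho\geq0$ and is
satisfied by dust. We shall prove that such a system permits a black hole
precisely when it permits a state with
\begin{equation}
p_r<0,\qquad \rho+p_r+2p_t<0,\qquad \rho+p_r+4p_t<0. \label{bad}
\end{equation}
We then extend the bounds of Andr\'easson and Bondi, and the one just quoted
from \cite{KS}, to a sharp formula for an arbitrary linear upper bound on
$p_t$. The use of a phase plane, and of thin layers to approach extremal
configurations, is taken from \cite{Bo,KS,A}. Here we also need the part of
that plane where $p_r$ is negative or $r$ decreases outwards.

Since horizons are not to be excluded in advance, we write the spacetimes
under consideration as
\begin{equation}
ds^2=-f(x)\,d\eta^2+2\,d\eta\,dx+r^2(x)
\left(d\theta^2+\sin^2\theta\,d\phi^2\right),\qquad 0\leq x<x_*,
\label{null}
\end{equation}
with a regular centre at $x=0$, $f(0)>0$, and $r>0$ for $x>0$. Nothing is
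assumed as $x\to x_*\leq\infty$. The functions $f$ and $r$ are $C^1$ and
piecewise $C^2$, with one-sided second derivatives. Thus, as in \cite{MMS},
matching hypersurfaces are allowed and surface layers are not. The mass
function is given by $2m/r=1-fr_x^2$. We call the largest interval
$[0,x_h)$ on which $f>0$ the {\it core}, and say that there is a
{\it horizon}, degenerate or not, if $x_h<x_*$. In the absence of a horizon
the whole spacetime is static and $2m\leq r$. When we exclude horizons, the
energy conditions will be used only in the core. Our counterexamples will
satisfy them everywhere.

In the core, putting $f=F^2$ and $dx=F\,dR$ brings the metric to the form
\[
ds^2=-F^2dt^2+dR^2+r^2\left(d\theta^2+\sin^2\theta\,d\phi^2\right).
\]
Let a dot denote $d/d\tau=r\,d/dR$, and define
\[
U=\frac{\dot r}{r}=\frac{dr}{dR},\qquad V=\frac{\dot F}{F}.
\]
Then $2m/r=1-U^2$, and the Einstein equations are
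\begin{equation}
r^2\rho=1-U^2-2\dot U,\qquad r^2p_r=U^2+2UV-1,\qquad
r^2p_t=\dot U+\dot V+V^2. \label{field}
\end{equation}
We shall often write $z=-r^2p_r$. The centre lies at $\tau=-\infty$, and all
we need of its regularity is that $(U,V)\to(1,0)$ and $F\to F_0>0$ there.
At a horizon $r$ has a finite positive limit, while $F$ and $U=Fr_x$ tend
to zero.

Conversely, take any continuous, piecewise $C^1$ curve $(U,V)(\tau)$,
defined on a compact interval and starting at $(1,0)$, and extend it to
earlier $\tau$ as a constant. Integrating $\dot r=Ur$, $\dot F=VF$,
$dR=r\,d\tau$ gives a static ball of the required differentiability. It is
flat near the centre, and its matter is read off from (\ref{field}). If the
curve ends at a point with $z=0$ and $0<|U|<1$, the ball matches to the
Schwarzschild metric with $2M=r(1-U^2)$. The arc
\[
{\cal B}:\qquad -1<U<0,\qquad V=\frac{1-U^2}{2U}
\]
is of particular interest. After a matching on ${\cal B}$, the radius
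decreases linearly with $x$ through $r=2M$ towards zero. There is then a
horizon, and $2m/r$ is unbounded. The full spacetime is that of Kruskal,
with the far part of one exterior replaced by the static ball. It has a
time-symmetric slice $\mathbb{R}^3$ with one asymptotically flat end, and it
contains the Schwarzschild black hole. We call it a {\it static bag}. (A
configuration of this kind, with a uniform fluid under tension, is
discussed in \cite{AL}.)

Let us begin with a single condition $a\rho+bp_r+cp_t\geq0$. If $c\neq0$, we
can rescale and rename the coefficients so that it reads either
$a\rho+bp_r+2p_t\geq0$ (for $c>0$) or $a\rho+bp_r+2p_t\leq0$ (for $c<0$).
Introduce
\[
w=(1-a)U+V=\frac{d}{d\tau}\log\left(r^{1-a}F\right).
\]
Substitution in (\ref{field}) gives
\begin{equation}
\tfrac12r^2(a\rho+bp_r+2p_t)=\dot w+Q(U,w), \label{wdot}
\end{equation}
where
\[
Q(U,w)=w^2+(2a+b-2)Uw+\left(a-\tfrac12\right)(a+b-2)U^2+\tfrac12(a-b).
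\]
The first two terms of $Q$ are absorbed by an integrating factor. With
$G=r^{a+b-1}Fw$ we obtain
\begin{equation}
\frac{2\dot G}{r^{a+b-1}F}=r^2(a\rho+bp_r+2p_t)+(b-a)-(2a-1)(a+b-2)U^2.
\label{key}
\end{equation}
For $a=b=1$ this is the identity used in \cite{MMS}.

Suppose that $c>0$ and
\begin{equation}
b\geq a,\qquad (2a-1)(a+b-2)\leq0. \label{region}
\end{equation}
By (\ref{key}), $G$ is non-decreasing. Moreover, (\ref{region}) forces
either $a<1$ or $a=b=1$. In the first case $w\to1-a>0$ at the centre, so
$G$ starts out positive. In the second, $G=rFV\to0$ at the centre. In both
cases $w\geq0$ throughout the core. The positive function $r^{1-a}F$ is
therefore non-decreasing, and there can be no horizon.

All other conditions with $c\neq0$ allow a static bag. We work in the
$(U,w)$ plane, where the centre is $(1,1-a)$. Since $w\to-\infty$ on
${\cal B}$ as $U\to0$, we can fix a point $(U_1,w_1)$ of ${\cal B}$ with
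$w_1<1-a$. The function $Q$ is bounded on any straight segment. Hence, if
$w$ is not constant on the segment and we traverse it fast enough,
(\ref{wdot}) has the sign of $\dot w$. For $c<0$ it is thus enough to run
quickly from $(1,1-a)$ to $(U_1,w_1)$. For $c>0$, when (\ref{region}) fails,
there is a $U_0$ such that
\[
Q(U_0,w)>0\qquad\mbox{for all }w\in[w_1-1,\,2-a].
\]
Indeed, $U_0=0$ serves if $a>b$, and any large $U_0$ serves if
$(2a-1)(a+b-2)>0$. We then follow the polygon
\[
(1,1-a)\;\to\;(U_0,2-a)\;\to\;(U_0,w_1-1)\;\to\;(U_1,w_1).
\]
On the first and third sides $w$ increases, and we go fast. On the second
side $Q>0$, and we go slowly. The expression (\ref{wdot}) is then positive
all along.

There remains $c=0$. If $a>0$, a fast segment from the centre to ${\cal B}$
has $\dot U$ large and negative, so $\rho$ dominates $p_r$ and we again
obtain a static bag. If $b\leq a$, the condition holds in de Sitter space,
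$f=1-x^2$, $r=x$, where $2m>r$ for $x>1$. Finally, let $a\leq0$ and $b>a$.
In terms of (\ref{null}) we have $r^2(\rho+p_r)=-2rfr_{xx}$ in the core,
and the condition becomes
\begin{equation}
2|a|\,rfr_{xx}\geq(b-a)z,\qquad z=1-fr_x^2-rr_xf_x. \label{czero}
\end{equation}
Near the centre $r_x>0$. At a first zero of $r_x$ in the core we would have
$z=1$ and, from the left, $r_{xx}\leq0$, contrary to (\ref{czero}). So
$r_x>0$ throughout the core. At a horizon we would then have $f=0$,
$f_x\leq0$, $r_x\geq0$, and hence $z\geq1$, while the left side of
(\ref{czero}) tends to zero. This is again impossible. Undoing the
normalization of $c$, we arrive at our first result.

\begin{theorem}\label{one}
The condition $a\rho+bp_r+cp_t\geq0$ implies $2m\leq r$ in every spacetime
(\ref{null}) if and only if
\[
c>0,\quad b\geq a,\quad(4a-c)(a+b-c)\leq0,
\qquad\mbox{or}\qquad c=0,\quad a\leq0,\quad b>a.
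\]
In these cases there is no horizon. In all other cases the condition is
satisfied by a static bag or by de Sitter space.
\end{theorem}

In the plane $c=2$ the admissible set consists of the wedge $a\leq1/2$,
$a+b\geq2$ and the triangle whose vertices are the conditions
\[
\rho+p_r+2p_t\geq0,\qquad \rho+p_r+4p_t\geq0,\qquad \rho+3p_r+4p_t\geq0.
\]
The first vertex is the theorem of \cite{MMS}. The case $c=0$ includes
$p_r\geq0$, with no restriction on $\rho$.

We turn now to systems of conditions. By a {\it matter model} we mean a
closed convex cone ${\cal C}$ of states $(\rho,p_r,p_t)$ which lies in
$\rho\geq0$ and contains the dust state $(1,0,0)$. Convexity expresses that
admissible kinds of matter may be mixed. The weak and dominant energy
conditions define matter models, as do the hypotheses of \cite{A}.

Assume first that no state of ${\cal C}$ satisfies (\ref{bad}). We claim
that there is an $a\in[1/2,1]$ such that, on ${\cal C}$,
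\begin{equation}
a(\rho+p_r)+2p_t\geq0\qquad\mbox{whenever }p_r<0. \label{cond}
\end{equation}
This is vacuous if $p_r\geq0$ on ${\cal C}$. Otherwise, the linear map
\[
(\rho,p_r,p_t)\mapsto
\left(\rho+p_r+2p_t,\;\tfrac12(\rho+p_r)+2p_t\right)
\]
sends ${\cal C}\cap\{p_r<0\}$ onto a convex set which misses the open
negative quadrant. Separating the two sets by a line, we find a convex
combination of the two components which is non-negative on that set. This
is (\ref{cond}).

Suppose now that $\rho\geq0$ and (\ref{cond}) hold in the core and that
there is a horizon. From (\ref{field}), $\dot U\leq(1-U^2)/2$. Therefore
$U$ never exceeds its central value $1$, and if it once reached $-1$ it
would stay at or below that value. Since $U\to0$ at the horizon, we have
$-1<U\leq1$ in the core. Take $w$ and $G$ as before, with $b=a$. Then
(\ref{region}) holds, so (\ref{key}) and (\ref{cond}) give $\dot G\geq0$
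wherever $z>0$. Furthermore,
\[
z=1-(2a-1)U^2-2Uw.
\]
Let $\tau_0$ be the left end of a maximal interval on which $w<0$. Then
$G\to0$ at $\tau_0$. This includes the possibility $\tau_0=-\infty$, which
requires $a=1$. If $U>0$ at $\tau_0$, then $z>0$ just after $\tau_0$,
because $(2a-1)U^2\leq1$ and $Uw<0$. If $U\leq0$ at $\tau_0$, then
$z=1-(2a-1)U^2>0$ at $\tau_0$, and so also nearby. In either case $G$ is
non-decreasing just after $\tau_0$, which contradicts $w<0$. Hence $w\geq0$
throughout the core. As before, $r^{1-a}F$ cannot then tend to zero, and
the supposed horizon does not exist.

For the converse, let ${\cal C}$ contain a state satisfying (\ref{bad}).
Scale it to $X=(\rho_0,-1,q)$ and put $\sigma=(1-\rho_0-2q)/2$. The last two
inequalities in (\ref{bad}) say that
\begin{equation}
\sigma>0,\qquad \sigma>q. \label{sigma}
\end{equation}
We shall build a static bag from $X$ and dust alone, that is, with
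\[
r^2(\rho,p_r,p_t)=zX+(D,0,0),\qquad z\geq0,\quad D\geq0.
\]
Writing $W=U+V$, so that $z=1+V^2-W^2$, equations (\ref{field}) reduce to
\begin{equation}
\dot W=qz-V^2,\qquad \dot V=-\sigma z-WV+\tfrac12D, \label{sys}
\end{equation}
and they imply
\begin{equation}
\dot z=2V(\dot V+WV)-2qWz. \label{zdot}
\end{equation}
The bag will consist of a flat interior, an inner layer, a bulk with $D=0$,
and an outer layer.

For the bulk, take the solution of (\ref{sys}) with $D=0$ and $W=V=0$ at
$\tau=0$. Here (\ref{zdot}) reads $\dot z=-2(\sigma V+qW)z$, so $z>0$
always. Setting $Y=W+V$, we have
\[
\dot V+WV=-\sigma z,\qquad \dot Y+VY=-(\sigma-q)z.
\]
Both right sides are negative by (\ref{sigma}). Hence $V<0$ and $Y<0$ for
$\tau>0$, and
\begin{equation}
-\dot Y=(\sigma-q)z+|V||Y|>0. \label{Ydot}
\end{equation}
Also $U<1$ for $\tau>0$, since $\rho_0\geq0$ gives
$\dot U\leq(1-U^2)/2$ and $U(0)=0$.

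We claim that $W(\tau_1)<-1$ for some $\tau_1>0$. If not, then
$-1\leq W<1$ and $-2<V<0$, so the solution is bounded and exists for all
$\tau>0$. By (\ref{Ydot}), $Y$ decreases to a finite negative limit, and
$z$ and $V$ are integrable on $[1,\infty)$. As their derivatives are
bounded, both tend to zero. Then $W=Y-V$ has a negative limit, and
eventually $\dot V=-\sigma z-WV<0$. But a negative decreasing function
cannot tend to zero. This proves the claim.

When $D=0$, the right sides of (\ref{sys}) are even in $(W,V)$, so our
solution is odd in $\tau$. Its arc $-\tau_1\leq\tau\leq0$ therefore runs
within $V\geq0$ from a point with $W>1$ to the origin.

For the inner layer, start at the centre $(W,V)=(1,0)$, prescribe
$\dot V=k$ with $k$ a large constant, and solve the first equation of
(\ref{sys}). On any fixed bounded range of $V\geq0$ the resulting curve is
a graph $W=1+O(1/k)$. Along it $D=2(k+\sigma z+WV)>0$. Also $z\geq0$,
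because $z$ vanishes initially and the source $2V(k+WV)$ in (\ref{zdot}) is
non-negative. For large $k$ this graph separates the two ends of the arc
just described, and so it meets the arc. From a point of intersection we
follow the bulk solution up to $\tau_1$.

For the outer layer, start from $(W,V)(\tau_1)$, where $W<-1$, $V<0$ and
$z>0$, and prescribe $\dot V=k$ again. For large $k$ we have $D>0$, and $W$
stays below $-1$ while $V$ rises to zero. At $V=0$ we would have
$z=1-W^2<0$. Thus $z$ has a first zero with $V<0$, and we stop there. At
this point $U(W+V)=W^2-V^2=1$ and $W+V<-1$, so $-1<U<0$ and we have reached
${\cal B}$. This completes the proof of our main result.

\begin{theorem}\label{two}
For a matter model ${\cal C}$ the following statements are equivalent.
\begin{enumerate}
\item No spacetime (\ref{null}) with matter in ${\cal C}$ has a horizon.
\item Every such spacetime satisfies $2m\leq r$.
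\item No state of ${\cal C}$ makes $p_r$, $\rho+p_r+2p_t$ and
$\rho+p_r+4p_t$ all negative.
\item There is an $a\in[1/2,1]$ such that $a(\rho+p_r)+2p_t\geq0$ for all
states of ${\cal C}$ with $p_r<0$.
\end{enumerate}
If they fail, there is a static bag with matter in ${\cal C}$, that is, an
asymptotically flat spacetime with a regular centre which contains a
Schwarzschild black hole.
\end{theorem}

Theorem \ref{two} covers models to which neither \cite{MMS} nor \cite{BR}
applies. An example is the cone generated by dust, the radial electric field
$(1,-1,1)$ and the state $(1,\frac12,-1)$. It obeys the dominant energy
condition, and it violates both $p_r\geq0$ and (\ref{sec}). Nevertheless it
satisfies (\ref{cond}) with $a=1$.

We next ask when $2m/r$ stays away from one. Let
\begin{equation}
\rho\geq0,\qquad p_r\geq0,\qquad p_t\leq\alpha\rho+\beta p_r,\qquad
\alpha>0. \label{ab}
\end{equation}
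There is no horizon, by Theorem \ref{one}. Since $U(U+2V)\geq1$, the
function $U$ never vanishes, and so $0<U\leq1$. Define $Z=(1+2\alpha)U+V$;
the quantity $4Z^2$ is the function called $w_{1+4\alpha}$ in \cite{KS}.
From (\ref{field}),
\begin{equation}
r^2p_r=2UZ-1-(1+4\alpha)U^2 \label{pZ}
\end{equation}
and
\[
\dot Z=r^2(p_t-\alpha\rho-\beta p_r)+P,\qquad
P=-V^2+2\beta UV+(\alpha-\beta)(1-U^2).
\]
Put $\kappa=1+2\alpha+\beta$ and $n=\alpha-\beta-\beta^2$. At the larger
root of $P$, regarded as a polynomial in $V$, the value of $Z$ is
\[
\varphi(U)=\kappa U+\sqrt{\alpha-\beta-nU^2}.
\]

Take first $\beta\geq-1/2$, so that $\kappa>0$. Let $\Lambda$ be the maximum
of $\varphi$ over the points of $[0,1]$ where it is real. Then
$\Lambda\geq\varphi(1)=1+2\alpha+\beta+|\beta|$, which is at least the
central value of $Z$. Wherever $Z>\Lambda$ we have $\dot Z\leq P<0$.
Consequently $Z\leq\Lambda$ everywhere.

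If $n\leq0$, then $\beta>0$ and $\varphi$ is increasing. If $n>0$, then
$\varphi$ is concave, and its maximum is interior exactly when
$n-\kappa|\beta|>0$. This difference equals $\alpha(1+2\beta)$ for
$\beta\leq0$ and $\alpha-2\beta(1+\alpha+\beta)$ for $\beta\geq0$. An
interior maximum has $\Lambda^2=(\alpha-\beta)(\kappa^2+n)/n$, where
$\kappa^2+n=(1+4\alpha)(1+\alpha+\beta)$. Finally, for $\beta<-1/2$ the
conditions (\ref{ab}) imply those with $\beta=-1/2$. In all cases, then,
$Z\leq\Lambda$ with
\begin{equation}
\Lambda=\begin{cases}
1+2\alpha, & \beta\leq-\frac12,\\[4pt]
\sqrt{\dfrac{(1+4\alpha)(1+\alpha+\beta)(\alpha-\beta)}
{\alpha-\beta-\beta^2}}, &
\beta>-\frac12,\;\;2\beta(1+\alpha+\beta)<\alpha,\\[10pt]
1+2\alpha+2\beta, & \beta>0,\;\;2\beta(1+\alpha+\beta)\geq\alpha.
\end{cases} \label{Lam}
\end{equation}
By (\ref{pZ}) and $p_r\geq0$, we get $(1+4\alpha)U^2-2\Lambda U+1\leq0$,
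and hence
\[
U\geq\left(\Lambda+\sqrt{\Lambda^2-1-4\alpha}\right)^{-1}.
\]

To see that this is sharp, let $U_c=(1+4\alpha)^{-1/2}$ and fix
$U_0\in(U_c,1)$. We use three layers. In the first, we move from the centre
to $U=U_0$ along $V=(1-U^2)/(2U)$ with $\dot U=-1$. This is a solution of
the type studied by Florides \cite{F}, with
\begin{equation}
\rho>0,\qquad p_r=0,\qquad p_t=\frac{1-U^2}{4U^2}\,\rho, \label{flor}
\end{equation}
and $p_t\leq\alpha\rho$ because $U>U_c$. In the second, we keep $U=U_0$, so
that $\rho>0$, and impose $\dot Z=P$. Initially
$P=\alpha(1-U_0^2)-V^2>0$, again because $U_0>U_c$. Thus $p_r$ becomes
positive and $Z$ increases towards $\varphi(U_0)$, and we stop when it is
as close to this value as we wish. In the third, we impose $\dot Z=P$ and
$\dot U=-k$ with $k$ large. Then $\rho>0$ and $Z$ changes by $O(1/k)$. By
(\ref{pZ}), $p_r$ stays positive until $U$ comes close to the smaller root
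of $(1+4\alpha)U^2-2\varphi(U_0)U+1$, where $p_r$ vanishes. There we attach
a Schwarzschild exterior.

It only remains to check that the supremum of $\varphi$ on $(U_c,1)$ is
$\Lambda$. In the first and third lines of (\ref{Lam}) this is clear, since
$\Lambda=\varphi(1)$. In the second line $\beta<\alpha$, so the larger root
of $P$ at $U_c$ is $V=2\alpha U_c$. Then
$\varphi(U_c)=\sqrt{1+4\alpha}<\varphi(1)$, and by concavity the maximum
lies to the right of $U_c$. We have therefore proved the following.

\begin{theorem}\label{three}
If $\rho\geq0$, $p_r\geq0$ and $p_t\leq\alpha\rho+\beta p_r$ with
$\alpha>0$, then every spacetime (\ref{null}) satisfies
\[
\frac{2m}{r}\leq1-\left(\Lambda+\sqrt{\Lambda^2-1-4\alpha}\right)^{-2},
\]
where $\Lambda$ is given by (\ref{Lam}). For every $\alpha>0$ and every
$\beta$, this bound is approached arbitrarily closely at the surface of
bodies with a Schwarzschild exterior.
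\end{theorem}

The choice $(\alpha,\beta)=(\Omega/2,-1/2)$ gives Andr\'easson's bound, and
(\ref{Lam}) shows that his constant remains valid exactly for
$\beta\leq-1/2$. The choice $(1,0)$ gives $\Lambda=\sqrt{10}$ and the value
$(2+2\sqrt2)/5$ of \cite{KS}. For $\beta=1$ and $\alpha\to0$ we get
$\Lambda=3$ and Bondi's value $12\sqrt2-16$.

Theorems \ref{two} and \ref{three} together sort all matter models into
four classes, according to the supremum $S({\cal C})$ of $2m/r$ over all
spacetimes with matter in ${\cal C}$:
\begin{itemize}
\item[(i)] If $p_r\geq0$ on ${\cal C}$ and $(0,0,1)\notin{\cal C}$, then
$S({\cal C})<1$.
\item[(ii)] If $p_r\geq0$ on ${\cal C}$ and $(0,0,1)\in{\cal C}$, then
$S({\cal C})=1$, and this value is not attained.
\item[(iii)] If ${\cal C}$ has states with $p_r<0$ but none satisfying
(\ref{bad}), then $S({\cal C})=1$, and this value is attained, although no
horizon occurs.
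\item[(iv)] If ${\cal C}$ has a state satisfying (\ref{bad}), then
$S({\cal C})=\infty$.
\end{itemize}
In case (i) we have $p_t\leq K(\rho+p_r)$ on ${\cal C}$ for some $K>0$,
since otherwise a sequence of states with $p_t=1$ would converge to
$(0,0,1)$. Theorem \ref{three} then applies. In case (ii) the states
(\ref{flor}) belong to ${\cal C}$ for every $U\in(0,1)$, whereas $U=0$
would give $p_r=-1/r^2$. In case (iii), the inner layer used for Theorem
\ref{two} can be built from any state with $p_r<0$, as it did not rely on
(\ref{sigma}). Continuing it until $V=W$ gives $U=0$, that is, $2m=r$. Case
(iv) is realized by the static bag.

We close with a comment on the status of (\ref{sec}). If a matter model
obeys the radial null energy condition $\rho+p_r\geq0$, the third inequality
in (\ref{bad}) follows from the second. For such matter, black holes are
excluded exactly when (\ref{sec}) holds on the states with radial tension.
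An arbitrarily small violation by a single such state is enough to support
a static bag. Our construction imposes no equation of state, and it says
nothing about stability.

For matter with no preferred direction the conclusion is simpler, and it
does not depend on spherical symmetry. Consider a rotation-invariant convex
cone of densities and stress tensors which has $\rho\geq0$ and contains
dust, and let $\Pi$ be the trace of the stress. If $\rho+\Pi\geq0$ on the
cone, then $\Delta F=\frac12(\rho+\Pi)F$ and the maximum principle exclude
any compact static region with $F>0$ inside and $F=0$ on the boundary,
whatever its shape, as in \cite{YCL}. If instead some state has
$\rho+\Pi<0$, averaging it over cyclic permutations of its principal axes
gives an isotropic state with $\rho+3p<0$. Then $p<0$ and $\rho+5p<0$, so
(\ref{bad}) holds, and the core of a static bag is such a region. For this
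kind of matter the condition of \cite{MMS} is thus necessary as well as
sufficient.

\end{document}
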